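\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\begin{center}\fbox{\bf #1}\end{center}}

\title[A short proof of HMS for a genus 2 curve]{A short proof of categorical mirror symmetry for a complex genus 2 curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

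\begin{document}

\begin{abstract}
Homological mirror symmetry predicts that the coherent sheaves on a complex genus 2 curve $H$ can be recovered from Lagrangians in a Landau--Ginzburg model $(Y,v_0)$ whose fibers are 4-tori. Cannizzo proved this on cohomology, for the powers of the canonical bundle, by computing a Floer differential in terms of open Gromov--Witten invariants. We give a short proof in which the only holomorphic curves that have to be enumerated are flat triangles in the fiber. The image of the differential is an ideal, so a dimension count reduces its computation to the vanishing of one Floer group. That group vanishes because a small Hamiltonian isotopy removes its only generator. A functor to graded modules over the ring of theta functions then accounts for all remaining morphisms and products. The same argument embeds the whole of $D^bCoh(H)$ in the split-closed derived Fukaya--Seidel category.
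\end{abstract}

\maketitle
\tableofcontents

\section{Context and main result}

\subsection{Context}
Kontsevich's homological mirror symmetry (HMS) conjecture \cite{Ko} compares coherent sheaves on one space with Lagrangian submanifolds of another. A curve of genus 2 is of general type, and its mirror is a Landau--Ginzburg model: a K\"ahler manifold with a holomorphic function. Seidel \cite{Se2} and Abouzaid--Auroux--Katzarkov \cite{AAK} proposed such a model by viewing the curve as the theta divisor of its Jacobian. Cannizzo \cite{Can} proved HMS for this pair on cohomology, with the curve on the complex side. We give a simpler proof of her theorem.

\subsection{Main result}
Put
\[
M=\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad \la=M^{-1},\quad \Gamma_B=M\mb Z^2,\quad q(\xi)=\tfrac12\langle\xi,\la\xi\rangle,\quad Q(m)=q(Mm).
\]
The coefficient field $\mb K$ is either $\mb C$, with $\tau$ a small positive real number, or the Novikov field $\Lambda$ over $\mb C$, with $\tau$ its variable. A holomorphic polygon $u$ has weight $\tau^{\int u^*\omega}$.

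\begin{theorem}[cf.~\cite{Can}]\label{main}
Define $V=(\mb K^*)^2/\Gamma_B$ and $\mc L=((\mb K^*)^2\times\mb K)/\Gamma_B$ by the action
\[
\gamma\cdot(\bx,v)=\bigl(\tau^{-\gamma_1}x_1,\ \tau^{-\gamma_2}x_2,\ \bx^{\la\gamma}\tau^{-q(\gamma)}v\bigr),\qquad \bx=(x_1,x_2).
\]
The zero locus $\iota:H\hookrightarrow V$ of a nonzero section $s$ of $\mc L$ is a smooth curve of genus 2. There is a diagram with fully faithful vertical arrows, commuting up to natural isomorphism,
\begin{equation}\label{square}
\begin{CD}
D^b_{\mc L}Coh(V) @>{\iota^*}>> D^b_{\mc L}Coh(H)\\
@VVV @VVV\\
H^0Fuk(V^\vee) @>{\cup}>> H^0FS(Y,v_0).
\end{CD}
\end{equation}
Here:
\begin{itemize}
\item $D^b_{\mc L}Coh$ is the full subcategory on the objects $\mc L^i[n]$, $i,n\in\mb Z$;
\item $V^\vee=\mb R^2/\Gamma_B\times\mb R^2/\mb Z^2$ is the symplectic torus dual to $V$;
\item $(Y,v_0)$ is the locally toric model of Section \ref{sec:Y}, with generic fiber $V^\vee$ and central fiber $\mb{CP}^2(3)/\Gamma_B$;
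\item $Y$ carries any K\"ahler form that is admissible in the sense of Definition \ref{def:adm}, for instance the one in \cite{Can};
\item $FS$ is the Fukaya--Seidel category, and $\cup$ is parallel transport over a U-shaped arc.
\end{itemize}
Moreover, \eqref{square} is the restriction of a diagram of exact functors with the same properties, which has $D^bCoh(V)$ and $D^bCoh(H)$ in the top row and the split-closed derived categories $D^\pi Fuk(V^\vee)$ and $D^\pi FS(Y,v_0)$ in the bottom row.
\end{theorem}

\begin{remark}[Foundations and coefficients]
We take as given the construction of the two Fukaya categories and their standard invariance properties. The facts we need are stated in Sections \ref{sec:A} and \ref{sec:FSdef}. We use no lemma of \cite{Can}.

The proof is the same for both fields. Over $\mb C$, the definition of the categories presupposes that the Floer sums converge, here as in \cite{Can}, and we do not prove this at chain level. Over $\Lambda$ the question does not arise. Corollary \ref{cor:conv} passes from $\Lambda$ to every small real $\tau$ on cohomology, with no convergence hypothesis.
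\end{remark}

\begin{remark}[Previous related work]
In \cite{Can} the Floer differential on $Y$ is found by a Leibniz rule and a cobordism of moduli spaces. These lead to a count of discs with sphere bubbles for a non-regular complex structure, which is evaluated using \cite{CO} and the open mirror theorem of \cite{KL}. Azam--Cannizzo--Lee--Liu \cite{ACLL3} follow the same general strategy to treat generic theta divisors in all dimensions, on cohomology; we do not consider that generality. Section \ref{sec:diff} replaces this entire computation, and it is the main new step here.

The other ingredients have known sources. The comparison of triangles with theta functions is due to Polishchuk--Zaslow \cite{PZ}, who also use unipotent local systems, and to Fukaya \cite{Fu}; see also \cite{ACLL2}. Recovering the mirror from a Floer-theoretic coordinate ring is an idea of Seidel, carried out for tori in \cite{AZ}. Polishchuk \cite{Po} showed that under vanishing hypotheses such a ring essentially determines the higher products, and he uses a Koszul complex as we do in Section \ref{sec:right}. The functor $\cup$ and its exact sequence go back to Orlov and Seidel; see \cite[\S1.3]{AA} and \cite[Appendix A]{AS}.
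\end{remark}

\subsection{Structure of the paper}
In {\bf Section \ref{sec:left}} we build a functor from Lagrangians to sheaves and use it to obtain the left arrow. In {\bf Section \ref{sec:Y}} we define $(Y,v_0)$ and give a K\"ahler form by a single formula. In {\bf Section \ref{sec:FS}} we compute the monodromy and construct $\cup$ with its exact sequence. In {\bf Section \ref{sec:diff}} we show that the kernel of $\cup$ on theta functions is generated by $s$. In {\bf Section \ref{sec:right}} we deduce the right arrow and the commutativity of the diagram.

\section{Left arrow: the embedding $D^b_{\mc L}Coh(V)\hookrightarrow H^0Fuk(V^\vee)$}\label{sec:left}

\subsection{The symplectic side}\label{sec:A}
Write $V^\vee=T_B\times T_F$, with coordinates $\xi\in T_B=\mb R^2/\Gamma_B$ and $\theta\in T_F=\mb R^2/\mb Z^2$ and symplectic form $d\xi\wedge d\theta$. Let $k\in\mb Z$, and let $A:\mb R^2\to\mb R$ be a smooth function such that $A-kq$ is $\Gamma_B$-periodic. We call the Lagrangian torus
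\[
\ell(A)=\{\theta=-dA(\xi)\}
\]
a \emph{section of slope $k$}. It is Hamiltonian isotopic to $\ell_k:=\ell(kq)$, by the flow of a function of $\xi$.

We give each section the spin structure pulled back from the translation-invariant one on $T_B$. Sections are transverse to the tori $\{\xi=\text{const}\}$, so they have canonical gradings. The degree of a transverse intersection point in $CF^*(\ell(A),\ell(A'))$ is the number of negative eigenvalues of the Hessian of $A'-A$. Thus for $i\neq j$ the group $HF^*(\ell_i,\ell_j)$ has dimension $(j-i)^2$. It lies in degree 0 if $i<j$, and in degree 2 if $i>j$.

Let $\mc A\subset Fuk(V^\vee)$ be the full $A_\infty$-subcategory on the $\ell_i$. Since $\pi_2(V^\vee,\ell_i)=0$ there is no bubbling, and two standard facts hold as in \cite[\S\S8, 12]{Se1}. First, $HF^*(\ell_i,\ell_i)\cong H^*(T^2;\mb K)$. Second, the product
\begin{equation}\label{PD}
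HF^{d}(\ell_i,\ell_j)\otimes HF^{2-d}(\ell_j,\ell_i)\to HF^2(\ell_j,\ell_j)\cong\mb K
\end{equation}
is a perfect pairing.

The preimage $\tilde\ell_i$ of $\ell_i$ in the cover $\mb R^2\times T_F$ is a copy of $\mb R^2$. For $n=j-i>0$, the set $\tilde\ell_i\cap\tilde\ell_j$ consists of one point $p^n_m$ over $\xi=Mm/n$ for each $m\in\mb Z^2$.

\begin{lemma}[Triangles]\label{lem:tri}
Let $i<j<k$, $n=j-i$ and $n'=k-j$. For a suitable constant complex structure there is exactly one holomorphic triangle on $\tilde\ell_i,\tilde\ell_j,\tilde\ell_k$ with inputs $p^n_m$ and $p^{n'}_{m'}$. It is regular, its output is $p^{n+n'}_{m+m'}$, and its area is
\begin{equation}\label{area}
\frac{Q(m)}n+\frac{Q(m')}{n'}-\frac{Q(m+m')}{n+n'}.
\end{equation}
The generators can be oriented so that all these triangles count positively.
\end{lemma}

\begin{proof}
Such a triangle lifts to $\mb R^4$ with sides on the planes $\theta=-dA_r$, where
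\[
A_0=iq,\qquad A_1=jq-\langle m,\cdot\rangle,\qquad A_2=kq-\langle m+m',\cdot\rangle.
\]
This determines the output. Use $\la^{1/2}\xi+\sqrt{-1}\,\la^{-1/2}\theta\in\mb C^2$ as complex coordinates. The planes are then products of lines of slopes $-i>-j>-k$. In each factor the three lines either bound a triangle in counterclockwise order or pass through one point. So each component of the map is a Riemann map or a constant. It is regular, because a rank one Cauchy--Riemann operator of index 0 on a disc with boundary punctures is invertible \cite[\S11]{Se1}.

By Stokes' theorem the area is $\min(A_2-A_0)-\min(A_1-A_0)-\min(A_2-A_1)$, which equals \eqref{area}. Finally, let $i<j<k$ and $m,m'$ take real values. This puts all the triangles in one connected family. If we orient the generators continuously in these parameters, all triangles have the same sign. If that sign is negative, we reverse every generator.
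\end{proof}

\subsection{The complex side}\label{sec:B}
The pair $(V,\mc L)$ is a principally polarized abelian surface; over $\Lambda$ see \cite{Mu2} and \cite[Chapter 6]{FvdP}. We identify analytic and algebraic coherent sheaves by GAGA, and we use the following classical facts \cite{Mu1}.
\begin{itemize}
\item For $n\ne0$ the group $H^*(V,\mc L^n)$ has dimension $n^2$. It lies in degree 0 if $n>0$, and in degree 2 if $n<0$.
\item $H^*(V,\mc O)$ is the exterior algebra on the two-dimensional space $H^1(V,\mc O)$.
\item $\mc L^n$ has no base points for $n\geq2$.
\end{itemize}
In particular $\Ext^d(\mc L^i,\mc L^j)$ and $HF^d(\ell_i,\ell_j)$ always have the same dimension. Put $R_n=H^0(V,\mc L^n)$ and $R=\bigoplus_nR_n$. Then $V=\Proj R$ and $H=\Proj R/(s)$, with $\mc O(1)=\mc L$.

For $n>0$ and $m\in\mb Z^2$, the monomials $e^n_m=\tau^{Q(m)/n}\bx^{-m}$ satisfy
\begin{equation}\label{auto}
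e^n_m(\gamma\cdot\bx)=\bigl(\bx^{\la\gamma}\tau^{-q(\gamma)}\bigr)^n\,e^n_{m+n\la\gamma}(\bx).
\end{equation}
Hence $s=\sum_me^1_m$ up to a scalar. The tropicalization of this series is
\[
\varphi(\xi)=\max_{m\in\mb Z^2}\bigl(\langle m,\xi\rangle-Q(m)\bigr)=q(\xi)-\min_{\gamma\in\Gamma_B}q(\xi-\gamma).
\]
Its domains of linearity, labeled by $m$, are the $\Gamma_B$-translates of the hexagon $\{|\xi_1|,|\xi_2|,|\xi_1-\xi_2|\le1\}$. This hexagon is regular for the metric $q$.

\begin{lemma}\label{lem:smooth}
$H$ is a smooth curve of genus 2.
\end{lemma}

\begin{proof}
Represent a point of $V$ by $\bx$ with $|x_r|=|\tau|^{\xi_r}$ and $\xi$ in the central hexagon. Let $0,m',m''$ label the three hexagons at a vertex nearest to $\xi$. By compactness and the growth of $Q$, there is a constant $\kappa>0$, independent of $\xi$, such that
\[
|e^1_m(\bx)|=|\tau|^{Q(m)-\langle m,\xi\rangle}\le|\tau|^{\kappa|m|^2}\qquad\text{for } m\ne0,m',m''.
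\]
Let $a$ be the affine function with $a(0)=1$ and $a(m')=a(m'')=0$. Then $\sum_ma(m)e^1_m(\bx)=1+O(|\tau|^\kappa)$ is nonzero. This sum is a linear combination of $s$, $x_1\partial_1s$ and $x_2\partial_2s$, so $\bx$ is not a singular point of $H$. Being ample, $H$ is connected, and adjunction gives $2g-2=H\cdot H=2$.
\end{proof}

\subsection{The functor}
A unipotent representation $\rho:\Gamma_B\to GL_r(\mb Z)$ defines a vector bundle $E_\rho=((\mb K^*)^2\times\mb K^r)/\Gamma_B$ on $V$. It also defines a local system $(\tilde\ell_j\times\mb K^r)/\Gamma_B$ on $\ell_j$, where $\gamma$ acts by $(\xi,v)\mapsto(\xi-\gamma,\rho(\gamma)v)$.

\begin{lemma}\label{lem:theta}
For $i<j$ there are isomorphisms $HF^*(\ell_i,(\ell_j,\rho))\cong H^0(V,\mc L^{j-i}\otimes E_\rho)$, natural in $\rho$. For $i<j<k$ they identify the product
\[
HF^0(\ell_j,(\ell_k,\rho))\otimes HF^0(\ell_i,\ell_j)\to HF^0(\ell_i,(\ell_k,\rho))
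\]
with multiplication of sections.
\end{lemma}

\begin{proof}
Let $n=j-i$. A Floer cochain is the same as a formal sum $\sum_mc_mp^n_m$ on the cover, with $c_m\in\mb K^r$ and $c_{m-n\la\gamma}=\rho(\gamma)c_m$. By \eqref{auto}, this is also the condition for the Laurent series $\sum_mc_me^n_m$ to be a section of $\mc L^n\otimes E_\rho$. The series converges, since $c_m$ grows at most polynomially. By Lemma \ref{lem:tri}, the points $p^n_m$ multiply exactly as the monomials $e^n_m$ do.
\end{proof}

The next construction will be used for both $V$ and $H$. We replace $A_\infty$-categories and functors by quasi-isomorphic dg ones \cite{COS}. We write $D(\mc C)$ for the derived category of right $\mc C$-modules. By the Yoneda lemma, $D^\pi\mc C$ is its thick subcategory generated by the objects of $\mc C$.

\begin{definition}\label{def:Phi}
Let $S$ be $R$ or $R/(s)$. Let $\mc C$ be a dg category with objects $C_i$, $i\in\mb Z$, and no cohomology in negative degrees. Suppose we are given linear maps $S_{j-i}\to H^0\mc C(C_i,C_j)$ that respect units and products.

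Let $\mc C^{\le0}\subset\mc C$ be spanned by the morphisms of negative degree and the closed morphisms of degree 0. The projection $\mc C^{\le0}\to H^0\mc C$ is a quasi-isomorphism, so restriction along it is an equivalence of derived categories \cite{Ke}. An $H^0\mc C$-module $P$ restricts to a graded $S$-module $\bigoplus_nP(C_{-n})$, which has an associated sheaf. We obtain an exact functor
\begin{equation}\label{Phi}
\Phi:\ D(\mc C)\to D(\mc C^{\le0})\simeq D(H^0\mc C)\to D(\operatorname{GrMod}S)\to D(\operatorname{QCoh}\Proj S).
\end{equation}
\end{definition}

Restriction does not change cohomology, and passing to the associated sheaf is exact. Hence, naturally in $P$,
\begin{equation}\label{HPhi}
\mc H^d(\Phi P)\ \text{ is the sheaf associated with }\ \bigoplus_{n\gg0}H^dP(C_{-n}).
\end{equation}
By Lemma \ref{lem:theta} the definition applies to $\mc C=\mc A$ and $S=R$. Call the result $\Phi_V$.

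\begin{proposition}\label{prop:left}
$\Phi_V$ is an equivalence $D^\pi\mc A\to D^bCoh(V)$ taking $\ell_j$ to $\mc L^j$.
\end{proposition}

\begin{proof}
Regard $(\ell_j,\rho)$ as the $\mc A$-module $CF^*(-,(\ell_j,\rho))$, using the same Floer data for all $\rho$. By \eqref{HPhi} and Lemma \ref{lem:theta}, $\Phi_V(\ell_j,\rho)=\mc L^j\otimes E_\rho$, naturally in $\rho$. We show that
\[
\Phi_V:HF^*(\ell_i,\ell_j)\to\Ext^*(\mc L^i,\mc L^j)
\]
is bijective. The dimensions agree, so either injectivity or surjectivity is enough.

{\bf The case $i<j$.} By \eqref{HPhi}, the map is the isomorphism of Lemma \ref{lem:theta}.

{\bf The case $i=j$.} For $a\in\Hom(\Gamma_B,\mb Z)$ put $\rho=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. The short exact sequence of modules $0\to\ell_j\to(\ell_j,\rho)\to\ell_j\to0$ has a connecting morphism in $HF^1(\ell_j,\ell_j)$. Since $\Phi_V$ is exact, it sends this morphism to the class of the extension $0\to\mc L^j\to\mc L^j\otimes E_\rho\to\mc L^j\to0$. That class is the image of $a$ under the natural linear map $\Hom(\Gamma_B,\mb K)\to H^1(V,\mc O)$.

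This linear map is injective. Indeed, if $a(\gamma)=f(\gamma\cdot\bx)-f(\bx)$ for an analytic function $f$ on $(\mb K^*)^2$, then comparing constant Laurent coefficients gives $a=0$. So these extension classes span $\Ext^1(\mc L^j,\mc L^j)$, which generates the algebra $\Ext^*(\mc L^j,\mc L^j)$. Thus $\Phi_V$ is surjective.

{\bf The case $i>j$.} Let $0\neq p\in HF^2(\ell_i,\ell_j)$. By \eqref{PD} there is $f$ with $pf\ne0$ in $HF^2(\ell_j,\ell_j)$. By the previous case $\Phi_V(p)\Phi_V(f)\neq0$, so $\Phi_V(p)\ne0$.

It follows that $\Phi_V$ is fully faithful on $D^\pi\mc A$. Its image is $D^bCoh(V)$, because the powers of an ample line bundle split-generate the derived category of a smooth projective variety \cite[Theorem 4]{Or}.
\end{proof}

The inverse of $\Phi_V$ is the left arrow of Theorem \ref{main}.

\section{The symplectic fibration on $(Y,v_0)$}\label{sec:Y}

\subsection{The definition of $(Y,v_0)$}
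Consider the lattice polyhedron
\[
\Delta=\{(\xi,\eta)\in\mb R^2\times\mb R\mid\eta\ge\varphi(\xi)\}.
\]
It is preserved by $(\xi,\eta)\mapsto(-\xi,\eta)$ and by the integral affine maps
\[
g_\gamma(\xi,\eta)=\bigl(\xi+\gamma,\ \eta+\langle\la\gamma,\xi\rangle+q(\gamma)\bigr),\qquad\gamma\in\Gamma_B.
\]
These symmetries fix the function $\eta-q(\xi)$ and act transitively on the vertices. The edges at the vertex $(-1,-1,0)$ are the vectors $(1,0,0)$, $(0,1,0)$ and $(-1,-1,1)$, which form a basis of $\mb Z^3$. Write $\chi^\nu$ for the toric monomial of weight $\nu$, and $x,y,z$ for the monomials of these three weights.

The toric variety of $\Delta$ is therefore smooth, with one chart $\mb C^3$ for each vertex. In every chart $v_0=\chi^{(0,0,1)}=xyz$ is the product of the coordinates. The map $g_\gamma$ induces the automorphism
\begin{equation}\label{action}
\gamma\cdot(x,y,v_0)=(v_0^{-m_1}x,\ v_0^{-m_2}y,\ v_0),\qquad m=\la\gamma.
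\end{equation}
Fix a disc $\mb D=\{|w|<\epsilon\}$ with $\epsilon\le1$, and put $\tilde Y=v_0^{-1}(\mb D)$ and $Y=\tilde Y/\Gamma_B$. This is Mumford's degeneration \cite{Mu2}. The extra parameter $T$ in \cite{Can} disappears when $Tx,Ty,Tz$ are taken as coordinates.

Each toric divisor is the surface of the hexagon, namely the blow-up $\mb{CP}^2(3)$ of the plane at three points. The group $\Gamma_B$ permutes these divisors simply transitively. So the central fiber of $Y$ is one copy of $\mb{CP}^2(3)$ with opposite boundary curves glued.

\subsection{The symplectic form}

\begin{definition}\label{def:adm}
A K\"ahler form $\omega$ on $\tilde Y$ is \emph{admissible} if it is invariant under $\Gamma_B$ and under the compact torus $T^3$, and every toric $\mb P^1$ has area 1.
\end{definition}

The form in \cite{Can} is of this kind: it is built from potentials that depend only on $|x|,|y|,|z|$, with this invariance and normalization. Our arguments apply to every admissible form. The usual formula for a projective toric variety gives an example with no patching.

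\begin{lemma}
The form $\displaystyle\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial\log\sum_{\nu\in\Delta\cap\mb Z^3}|\chi^\nu|^2$ is admissible.
\end{lemma}

\begin{proof}
Since $\varphi$ grows quadratically, the sum converges on the part of $(\mb C^*)^3$ where $|v_0|<1$. In the chart at a vertex $\nu_0$, divide it by $|\chi^{\nu_0}|^2$. The result is a power series $1+|x|^2+|y|^2+|z|^2+\cdots$ with nonnegative coefficients. By monotonicity it converges locally uniformly on all of $\{|xyz|<1\}$. The form is thus the pullback of the Fubini--Study form of a projective Hilbert space by an immersion, so it is K\"ahler.

On the $x$-axis the potential is $\log(1+|x|^2)$, which gives area 1, and likewise on the other axes. Invariance under $T^3$ is clear. Finally, \eqref{action} gives $\gamma^*\chi^\nu=\chi^{(\gamma,-q(\gamma))}\chi^{g_{-\gamma}\nu}$, so $\gamma$ changes the potential by a pluriharmonic function.
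\end{proof}

From now on $\omega$ is any admissible form. Put $\alpha=(\arg x,\arg y)/2\pi$ and $t=\arg(v_0)/2\pi$. Let $T^2\subset T^3$ be the subgroup that fixes $v_0$. The critical locus of $v_0$ is the union of the toric $\mb P^1$'s, and $T^2$ acts freely on its complement.

\begin{lemma}\label{lem:fiber}
The $T^3$-action has a moment map $(\xi,\eta):\tilde Y\to\mb R^3$ that intertwines $\gamma$ with $g_\gamma$ and takes the toric $\mb P^1$'s to the edges of $\Delta$. The quotient $Y$ is a K\"ahler manifold, and $v_0:Y\to\mb D$ is proper and is a symplectic fibration away from 0. The coordinates $\xi$ and $\theta=\alpha+\frac12\la\xi$ identify each fiber over the negative real axis with $V^\vee$.
\end{lemma}

\begin{proof}
The space $\tilde Y$ is simply connected, because it contains a star-shaped chart as the complement of a divisor. So a moment map exists. A toric $\mb P^1$ of area 1 maps to a translate of the corresponding edge of $\Delta$. After adding a constant, every fixed point therefore maps to its vertex. Now $(\xi,\eta)\circ\gamma$ and $g_\gamma\circ(\xi,\eta)$ are moment maps for the same action and agree at the fixed points, so they are equal. In particular $\Gamma_B$ acts freely and properly, since it does so on the $\xi$-plane.

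The closed unit polydiscs of the charts cover $\tilde Y$ and form two $\Gamma_B$-orbits, so $v_0$ is proper on $Y$. Its smooth fibers are complex submanifolds, hence symplectic.

The $T^3$-orbits are isotropic and $\omega$ has type $(1,1)$, so on the open toric orbit
\begin{equation}\label{aa}
\omega=d\xi\wedge d\alpha+d\eta\wedge dt.
\end{equation}
On a smooth fiber $(\mb C^*)^2\subset\tilde Y$, the map $\xi$ is the moment map of a free $T^2$-action. It therefore induces a local diffeomorphism $(\mb C^*)^2/T^2\to\mb R^2$. This map is equivariant for cocompact actions of $\Gamma_B$, so it is a covering and hence a diffeomorphism. Thus $(\xi,\alpha)$ are global coordinates on the fiber.

At $t=\frac12$ the action is $(\xi,\alpha)\mapsto(\xi+\gamma,\alpha-\frac12\la\gamma)$, which fixes $\theta$. Since $\la$ is symmetric, $d\xi\wedge d\theta=d\xi\wedge d\alpha$.
\end{proof}

\section{The Fukaya--Seidel category of U-shaped Lagrangians in $(Y,v_0)$}\label{sec:FS}

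\subsection{Context and definition}\label{sec:FSdef}
A \emph{U-shape} is a properly embedded arc $c\subset\mb D\setminus\{0\}$ that crosses the negative real axis once, transversally, and whose two ends are radial and lie in the right half-plane. For a section $\ell\subset V^\vee$, let $\cup_c\ell\subset Y$ be the Lagrangian swept out by symplectic parallel transport of $\ell$ along $c$, starting at the crossing point. We write $c>c'$, and $\cup_c\ell>\cup_{c'}\ell'$, if both ends of $c$ have larger argument than both ends of $c'$.

The volume form $d\log x\wedge d\log y\wedge dv_0$ trivializes the canonical bundle of $Y$. We grade $c$ by its tangent angle, taken in $(-\pi,0)$ at the crossing point. Then $\cup_c\ell$ inherits a grading and a spin structure. The degree of an intersection point is the sum of its degrees in the fiber and in the base; see \cite{ACLL1}.

Polygons are counted using generic domain-dependent almost complex structures. We require $v_0$ to be holomorphic near $\partial\mb D$. At a boundary point of the domain, we also require it to be holomorphic near the arc of the corresponding Lagrangian. By the open mapping theorem, the first condition keeps polygons in a compact set. The second confines a disc bubble to a smooth fiber, where it is constant. Sphere bubbles have codimension two, since $c_1(Y)=0$.

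The directed $A_\infty$-category has morphisms $CF^*(K,K')$ for $K>K'$, and otherwise only multiples of identities. Following Abouzaid--Seidel, $FS(Y,v_0)$ is its localization at the continuation classes, also called quasi-units. This is the definition used in \cite{Can}. For the construction see \cite[\S3]{AA} and \cite[\S5]{Se3}. We use the following standard properties of it.

\begin{itemize}
\item[(F1)] Up to quasi-equivalence, $FS(Y,v_0)$ does not depend on the almost complex structures. For $K>K'$, localization identifies $HF^*(K,K')$ with the morphism space in $H^*FS(Y,v_0)$. We write $HF^*$ for the latter in all cases.
\item[(F2)] The isomorphism class of $\cup_c\ell$ depends only on the Hamiltonian isotopy class of $\ell$. For $K>K'$, the group $HF^*(K,K')$ may be computed after moving $K$ by a compactly supported Hamiltonian isotopy.
\item[(F3)] The same recipe in the fiber gives the usual Fukaya category. That is, take sections $\ell_i^a$ of slope $i$, for $a=0,1,2,\dots$, in general position, and form the directed category $\mc A^{\to}$ ordered by $a$. Its localization at the continuation classes in $HF^0(\ell_i^{a+1},\ell_i^a)$ is quasi-equivalent to $\mc A$.
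\end{itemize}

\subsection{Monodromy}

\begin{lemma}\label{lem:mon}
Parallel transport is defined away from the critical points of $v_0$. It preserves $\xi$ and commutes with $T^2$. Along the negative real axis it is the identity of $V^\vee$. The monodromy $\mu$ along any loop based on that axis and winding once counterclockwise around 0 takes graded sections of slope $i$ to graded sections of slope $i+1$.
\end{lemma}

\begin{proof}
The $T^2$-action preserves $\omega$ and $v_0$ and has moment map $\xi$. This gives the statements about $\xi$ and $T^2$.

Let $w(r)$ be a path in $\mb D\setminus\{0\}$ with argument $2\pi t(r)$. On the fiber over $w(r)$ we have $\eta=\eta_r(\xi)$ for some function $\eta_r$, and $\eta_r-q$ is periodic by Lemma \ref{lem:fiber}. Over the path, \eqref{aa} becomes $d\xi\wedge(d\alpha+\dot t\,\nabla\eta_r\,dr)$. Parallel transport follows the kernel of this form, so $\dot\alpha=-\dot t\,\nabla\eta_r$.

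This vanishes along a ray. Along the loop it gives $\mu(\ell(A))=\ell(A+G)$, where $G=\int\eta_r\,\dot t\,dr$. Since $\int\dot t\,dr=1$, the function $G-q$ is periodic. The section stays transverse to the $T^2$-orbits throughout, and these orbits have constant phase for $d\log x\wedge d\log y$. So the canonical grading is preserved. The spin structure is preserved because $\xi$ is.
\end{proof}

\subsection{The cup functor}
Fix a point $*\in\mb D$ on the negative real axis. Choose U-shapes $c_0<c_1<\cdots$ through $*$ with the following two properties for $a>b$.
\begin{itemize}
\item The arcs $c_a$ and $c_b$ meet transversally, at $*$ and at just one other point $*_{ab}$.
\item Going from $*$ to $*_{ab}$ along $c_a$ and returning along $c_b$, one runs counterclockwise around a bigon containing 0.
\end{itemize}
For example, take arcs of logarithmic spirals through $*$ of increasing pitch, join them to $\partial\mb D$ by radial segments, and round the corners. Both corners of each bigon are convex. In the base, $*$ has degree 0 and $*_{ab}$ has degree $-1$.

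\begin{lemma}\label{lem:cup}
The inclusion of the generators lying over $*$ defines an $A_\infty$-functor $\cup:\mc A\to FS(Y,v_0)$. Writing $L_i=\cup\ell_i$, there are exact sequences
\begin{equation}\label{LES}
\cdots\to HF^{d-1}(L_i,L_j)\to HF^d(\ell_{i+1},\ell_j)\xrightarrow{\ \partial\ }HF^d(\ell_i,\ell_j)\xrightarrow{\ \cup\ }HF^d(L_i,L_j)\to\cdots
\end{equation}
\end{lemma}

\begin{proof}
Take $\ell^a_i$ as in (F3) and put $L_i^a=\cup_{c_a}\ell_i^a$. Use almost complex structures for which $v_0$ is also holomorphic near $*$ and, in the case of strips, near $*_{ab}$.

\step{Polygons with inputs over $*$}
Let $u$ be such a polygon, with first side over $c_a$ and last side over $c_b$. Consider the winding number of $v_0\circ\partial u$ about points off the arcs. The arcs are contractible. So this number is identically 0 if the output lies over $*$, and it is $-1$ on the bigon if the output lies over $*_{ab}$.

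Near $*$ the winding number counts preimages under a holomorphic map, so it is nonnegative. Hence the output lies over $*$, and $v_0\circ u$ misses every point near $*$ that is off the arcs. By the open mapping theorem, $v_0\circ u$ is locally constant wherever its value is near $*$. This happens near an input, so $u$ lies in the fiber over $*$.

The linearized operator of $u$ is an extension of the operator of the constant map $v_0\circ u$ by the operator in the fiber. The former has rank one and index 0, so it is invertible. Thus $u$ is regular in $Y$ if it is regular in the fiber, and it has the same sign and area in both. The same argument shows that a strip with both ends over $*_{ab}$ lies in that fiber and can be counted there. Every other polygon enters the region where the almost complex structure is unconstrained, so it is regular for generic choices.

\step{The exact sequence}
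We have shown that the generators over $*$ form a copy of $\mc A^{\to}$ inside the directed category of $Y$. In particular, for $a>b$ they form a subcomplex $CF^*(\ell_i^a,\ell_j^b)$ of $CF^*(L_i^a,L_j^b)$. The quotient is the Floer complex in the fiber over $*_{ab}$, with degrees lowered by one. Transport along $c_b$ identifies it with $CF^{*+1}(\mu\ell_i^a,\ell_j^b)$, where $\mu$ is the monodromy around the bigon. By Lemma \ref{lem:mon}, $\mu\ell^a_i$ is Hamiltonian isotopic to $\ell_{i+1}$. This gives \eqref{LES} for the pair $L_i^a,L_j^b$.

\step{Localization}
Take $i=j$. Since $HF^*(\ell_{i+1},\ell_i)$ lies in degree 2, the map $HF^0(\ell_i^{a+1},\ell_i^a)\to HF^0(L_i^{a+1},L_i^a)$ is a bijection of one-dimensional spaces. The target contains an isomorphism by (F1) and (F2), so all its nonzero elements are isomorphisms. Hence $\mc A^{\to}\to FS(Y,v_0)$ inverts the continuation classes, and by (F3) it descends to $\mc A$. These classes and their images identify the sequence above with \eqref{LES}.
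\end{proof}

\section{The differential on $(Y,v_0)$}\label{sec:diff}

We now find the image of $\partial$ in degree 0. The geometric observation is that $v_0$ has no critical points near $\xi=0$. In that part of $Y$ we can shrink the bigon to a point and pull the two Lagrangians apart.

\subsection{Cancelling one generator}

\begin{proposition}\label{prop:key}
$HF^{-1}(L_i,L_{i+1})=0$ for every $i$.
\end{proposition}

\begin{proof}
Choose a Morse function $F$ on $T_B$, with $|dF|<1$, whose only local minimum is $\xi=0$. Let $\psi_F:Y\to Y$ act on each level set of $\xi$ by the element $dF(\xi)\in T^2$. It commutes with parallel transport, and it takes $\ell(A)$ to $\ell(A-F)$.

\step{A complex with one generator of degree $-1$}
For small $\delta\ge0$ choose a smooth family of embedded arcs $b_\delta$ with fixed radial ends in the first quadrant. We require that $b_\delta$ is the parabola
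\[
\im w=(\operatorname{Re}w)^2-\delta^2
\]
in a fixed neighborhood of 0, and lies in the open upper half-plane elsewhere. For $\delta>0$, the arc $b_\delta$ and its complex conjugate $\bar b_\delta$ are U-shapes with $b_\delta>\bar b_\delta$. They meet only at $-\delta$ and $\delta$, which have degrees 0 and $-1$ respectively.

Let $K'_\delta=\cup_{\bar b_\delta}\ell_{i+1}$. Let $K_\delta$ be obtained by applying $\psi_F$ to the fiber of $K'_\delta$ over $\delta$ and transporting the result along $b_\delta$. The fiber of $K_\delta$ over $-\delta$ is $\psi_F\mu^{-1}\ell_{i+1}$, which is a section of slope $i$. So $K_\delta\cong L_i$ and $K'_\delta\cong L_{i+1}$ by (F2).

The points of $K_\delta\cap K'_\delta$ over $\delta$ correspond to the critical points of $F$, and their degree is the Morse index minus one. Transverse intersection points over $-\delta$ have degree at least 0. So the only generator of degree $-1$ lies at $\xi=0$.

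\step{The limit $\delta=0$}
Let $U\subset T_B$ be a small closed disc about 0 that misses the edges of the hexagon and the other critical points of $F$. Put $N=\xi^{-1}(U)\subset Y$. By Lemma \ref{lem:fiber}, $v_0$ is proper on $N$ and has no critical points there. Parallel transport preserves $\xi$. So within $N$ it is defined along every path in $\mb D$, including paths through 0, and it depends continuously on the path.

Both $K_\delta\cap N$ and $K'_\delta\cap N$ are obtained from $\ell_{i+1}\cap N$, in the fiber over $*$, by parallel transport and $\psi_F$. These two families therefore extend continuously to $\delta=0$. Call the limits $K_0,K_0'\subset N$. They lie over $b_0$ and $\bar b_0$, so
\begin{equation}\label{sides}
\im v_0\ge0\ \text{ on }K_0,\qquad \im v_0\le0\ \text{ on }K'_0,
\end{equation}
and they can meet only over $0$. There each of them has one point for every $\xi\in U$, and the two points differ by $dF(\xi)\in T^2$. Since $T^2$ acts freely on $N$, the intersection $K_0\cap K'_0$ is a single point $p$, with $\xi(p)=0$.

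\step{Removing the generator}
Since $dv_0\neq0$ at $p$, there is a Hamiltonian $h$, compactly supported in the interior of $N$, whose flow $\psi^\sigma_h$ strictly increases $\im v_0$ near $p$. We claim that
\[
\psi_h^\sigma(K_0)\cap K'_0=\emptyset\qquad\text{for small }\sigma>0.
\]
Indeed, such intersection points lie in the support of $h$, so by compactness they tend to $p$ as $\sigma\to0$. Near $p$ they are ruled out by \eqref{sides}.

Fix such a $\sigma$. Every point of $\psi^\sigma_h(K_\delta)\cap K'_\delta$ lies in the support of $h$ or over $\pm\delta$. By compactness again, none of these points lies in $N$ once $\delta>0$ is small. Fix such a $\delta$, and perturb $F$ slightly outside $U$ to make the remaining intersections over $-\delta$ transverse.

The flow of $h$ changes nothing outside $N$, and all generators there have degree at least 0. Hence $CF^{-1}(\psi_h^\sigma(K_\delta),K'_\delta)=0$. The proposition follows from (F1) and (F2).
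\end{proof}

\subsection{The image of the differential}
Recall that $HF^0(\ell_i,\ell_j)=R_{j-i}$ for all $i,j$, compatibly with products, where $R_n=0$ for $n<0$.

\begin{cor}\label{cor:ideal}
Let $i,j\in\mb Z$ and $n=j-i$. The kernel of $\cup:R_n\to HF^0(L_i,L_j)$ is $sR_{n-1}$, and $HF^d(L_i,L_j)=0$ for $d<0$. If $n\ge2$, then $\cup$ induces an isomorphism $R_n/sR_{n-1}\cong HF^*(L_i,L_j)$.
\end{cor}

\begin{proof}
The fiber groups vanish in negative degrees, so \eqref{LES} begins
\[
0\to HF^{-1}(L_i,L_j)\to R_{n-1}\xrightarrow{\ \partial\ }R_n\xrightarrow{\ \cup\ }HF^0(L_i,L_j).
\]
For $n=1$, Proposition \ref{prop:key} says that $\partial$ is injective. Both $R_0$ and $R_1=\mb Ks$ are one-dimensional, so $\cup(s)=0$. As $\cup$ is a functor, it follows for every $n$ that
\[
sR_{n-1}\subset\ker\cup=\partial R_{n-1}.
\]
The left side has dimension $\dim R_{n-1}$, because $R$ is a domain. The right side has at most this dimension. So the two are equal and $\partial$ is injective, which proves the first two claims. If $n\geq2$, both fiber groups in \eqref{LES} lie in degree 0, which gives the last claim.
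\end{proof}

\section{Right arrow: the embedding $D^b_{\mc L}Coh(H)\hookrightarrow H^0FS(Y,v_0)$}\label{sec:right}

It remains to treat the morphisms with $j\le i+1$ and all products involving them. These do not all come from $V$. For instance, $H^0(H,\mc L|_H)$ is two-dimensional, while $\iota^*$ vanishes on $H^0(V,\mc L)$. The functor $\Phi$ handles them with no further Floer theory.

\begin{proof}[Proof of Theorem \ref{main}]
The claims about $H$, about $Y$ and about the left arrow were proved in Lemma \ref{lem:smooth}, Section \ref{sec:Y} and Proposition \ref{prop:left}.

Let $\mc B\subset FS(Y,v_0)$ be the full subcategory on the $L_i$. By Corollary \ref{cor:ideal}, Definition \ref{def:Phi} applies to $\mc C=\mc B$ and $S=R/(s)$. Call the resulting functor $\Phi_H$. By \eqref{HPhi} and the same corollary, $\Phi_H(L_j)=\mc L^j|_H$, and $\Phi_H(\cup f)$ is multiplication by $f|_H$ for $f\in R_{j-i}$.

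\step{Full faithfulness}
Fix $j$. Let $\mc T$ consist of the objects $P\in D^\pi\mc B$ for which
\[
\Phi_H:\Hom^*(P,L_j)\to\Ext^*(\Phi_HP,\mc L^j|_H)
\]
is bijective. By the five lemma, $\mc T$ is a triangulated subcategory. For $n\ge2$, the sequence $0\to\mc L^{n-1}\to\mc L^n\to\mc L^n|_H\to0$ gives $H^*(H,\mc L^n|_H)=R_n/sR_{n-1}$. So $L_i\in\mc T$ for all $i\le j-2$, by Corollary \ref{cor:ideal}.

Three general sections of $\mc L^2$ have no common zero on $V$, so their Koszul complex
\begin{equation}\label{Koszul}
0\to\mc L^{i-6}\to(\mc L^{i-4})^{\oplus3}\to(\mc L^{i-2})^{\oplus3}\to\mc L^i\to0
\end{equation}
is exact. Applying the exact functor $\cup\circ\Phi_V^{-1}$ shows that $L_i$ lies in the triangulated subcategory generated by $L_{i-2}$, $L_{i-4}$ and $L_{i-6}$. By induction on $i$, every $L_i$ lies in $\mc T$.

Thus $\Phi_H$ is fully faithful on $D^\pi\mc B$. By \cite[Theorem 4]{Or} again, it is an equivalence onto $D^bCoh(H)$. Its inverse is the right arrow, and it takes $\mc L^i|_H$ to $L_i$.

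\step{Commutativity}
The extension of $\cup$ to modules is left adjoint to the restriction functor $\cup^*:D(\mc B)\to D(\mc A)$. The functor $\cup$ induces compatible maps $\mc A^{\le0}\to\mc B^{\le0}$, $H^0\mc A\to H^0\mc B$ and $R\to R/(s)$. Restriction along these maps commutes with each step of \eqref{Phi}, so $\Phi_V\circ\cup^*\cong\iota_*\circ\Phi_H$.

The unit $P\to\cup^*(\cup P)$ therefore gives a natural map $\Phi_VP\to\iota_*\Phi_H(\cup P)$. By adjunction we obtain a natural transformation of exact functors
\[
\iota^*\Phi_VP\to\Phi_H(\cup P),
\]
where $\iota^*$ is the derived pullback. For $P=\ell_j$, \eqref{HPhi} shows that the first of these maps is the restriction $\mc L^j\to\iota_*(\mc L^j|_H)$. So the second is an isomorphism for every $\ell_j$, and hence on all of $D^\pi\mc A$.

This proves the statement about derived categories. Restricting to the objects $\mc L^i[n]$ gives \eqref{square}.
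\end{proof}

Finally, we check that on cohomology the Novikov variable can be replaced by a number.

\begin{cor}\label{cor:conv}
Let $\mb K=\Lambda$ and let $\tau_0>0$ be small. The spaces $HF^*(\ell_i,\ell_j)$ and $HF^*(L_i,L_j)$ have bases in which all products and the maps $\cup$ are given by Laurent series converging for $0<|\tau|\le\tau_0$. For $i<j$, the basis of $HF^0(\ell_i,\ell_j)$ consists of the intersection points times powers of $\tau$. Evaluating at any real $\tau\in(0,\tau_0]$ gives the diagram \eqref{square} for the complex surface $V$ and the complex curve $H$.
\end{cor}

\begin{proof}
Let $\mb A\subset\Lambda$ be the ring of Laurent series with radius of convergence greater than $\tau_0$. It is a principal ideal domain, and its maximal ideals are the points $0<|\tau|\le\tau_0$. The sections $\tau^{-Q(m)/n}\sum_{k\in\mb Z^2}e^n_{m+nk}$ correspond to rescaled intersection points. Their structure constants are theta series with integer exponents. So, together with 1, they span a graded $\mb A$-algebra $R_{\mb A}$, free in each degree, which specializes to the complex ring $R$ at each maximal ideal.

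By \eqref{Koszul}, $R_2R_n=R_{n+2}$ for $n\ge5$ in each specialization. By Nakayama's lemma the same holds in $R_{\mb A}$, so this algebra is finitely generated. Thus $\Proj R_{\mb A}$ and its divisor $\{s=0\}$ are flat projective families with fibers $V$ and $H$. The sheaf $\mc O(1)$ is invertible, because $\mc L^2$ and $\mc L^3$ have no base points.

The proof of Lemma \ref{lem:smooth} uses only $|\tau|$, so every fiber $H$ is smooth, with canonical bundle $\mc L|_H$. Hence $H^d(V,\mc L^n)$ and $H^d(H,\mc L^n|_H)$ have constant dimension. By Grauert's theorem \cite[III.12.9]{Ha}, the cohomology groups of the two families are free over $\mb A$ and commute with base change. Choose bases of them, including the sections above, and transport these bases by Theorem \ref{main} over $\Lambda$.
\end{proof}

\section{Notation}
\begin{itemize}
\item {\bf Section 1.} $\la=M^{-1}$, $\Gamma_B=M\mb Z^2$, $q(\xi)=\frac12\langle\xi,\la\xi\rangle$, and $Q(m)=m_1^2+m_1m_2+m_2^2$.
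\item {\bf Section 2.} $\ell_i$ is the linear section of slope $i$, and $\mc A$ is the category of the $\ell_i$. $R$ is the ring of theta functions, and $\Phi$ is the functor from modules to sheaves.
\item {\bf Section 3.} $\mb D$ is the base of $v_0$. $(\xi,\eta)$ is the moment map, with dual angles $(\alpha,t)$.
\item {\bf Sections 4--6.} $\mu$ is the monodromy, $L_i=\cup\ell_i$, and $\mc B$ is the category of the $L_i$.
\end{itemize}

\end{document}
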